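\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=430pt,top=80pt]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\dd x}
\newcommand{\dxt}{\dd x\mathrm dt}
\newcommand{\dH}{\dd\mathcal H^{n-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dist}{dist}
\newcommand{\LBV}{L^1_{w*}(0,T;\BV(\Omega))}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

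\begin{document}

\title{On the homogenization of the total variation flow\\ in space-time random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the total variation flow with a stationary ergodic weight $w(x/\eps,t/\eps^k)$, uniformly continuous in space, homogenizes almost surely if $k\le2$, and we construct a smooth weight for which homogenization fails for every $k>2$. For $k=2$ the effective flux need not have a potential. The convergence result holds for maximal monotone systems with linear growth and rests on a construction of approximate correctors by convex duality.
\end{abstract}

\section{Introduction}

We study the limit $\eps\downarrow0$ in the weighted total variation flow
\begin{equation}\label{TVF}
 \partial_tu_\eps-\Div\bigg(w\Big(\frac x\eps,\frac t{\eps^k}\Big)\frac{Du_\eps}{|Du_\eps|}\bigg)=0
 \quad\mbox{in }\Omega_T=\Omega\times(0,T).
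\end{equation}
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain and $k>0$. The weight $w$ is a random function, stationary and ergodic in space and time, that lies between two positive constants. Equation \eqref{TVF} is the case $p=1$ of
\[
 \partial_tu_\eps-\Div\Big(w\Big(\frac x\eps,\frac t{\eps^k}\Big)|Du_\eps|^{p-2}Du_\eps\Big)=0 .
\]

Space-time homogenization is well developed for superlinear growth. Linear equations were treated by Bensoussan, Lions and Papanicolaou \cite{BLP} in periodic media and by Zhikov, Kozlov and Oleinik \cite{ZKO} in random media. For monotone operators with $p$-growth the corresponding results are due to Svanstedt \cite{Sv} and to Efendiev and Pankov \cite{EP}. In this theory homogenization takes place for every $k$, and the sign of $k-2$ only decides the form of the cell problem. More recently, Cardaliaguet, Dirr and Souganidis \cite{CDS} constructed correctors for strongly monotone Lipschitz vector fields, and Akagi and Oka \cite{AO} considered porous medium and fast diffusion equations. Quantitative results for linear equations were obtained by Armstrong, Bordas and Mourrat \cite{ABM} and by Lau \cite{Lau}.

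For $p=1$ the gradient is a measure and the flux is a bounded function. The existence theory is presented in the book of Andreu, Caselles and Maz\'on \cite{ACM}, and it was extended to general convex integrands by G\'orny and Maz\'on \cite{GM}. Kinnunen and Scheven \cite{KS} identified the weak solutions of the total variation flow with the variational ones, and Elenius \cite{El} removed the need for a time derivative in $L^2$. Functionals with linear growth have been homogenized by Bouchitt\'e \cite{Bo} in the periodic case. The random case is treated by Abddaimi, Michaille and Licht \cite{AML}, by Cagnetti, Dal Maso, Scardia and Zeppieri \cite{CDSZ} and by Ruf and Zeppieri \cite{RZ}. If the coefficients do not depend on time, Mosco convergence of the energies implies convergence of their gradient flows; see T\"olle \cite{To} for recent results of this type. This approach is not available for \eqref{TVF}, and to our knowledge the homogenization of \eqref{TVF} has remained open even for periodic weights.

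We settle this question for weights that are uniformly continuous in space. Our main result, Theorem~\ref{thm:main}, concerns the more general Cauchy-Dirichlet problem
\begin{equation}\label{CD}
 \begin{cases}
  \partial_tu=\Div z,\quad z\in A(x,t)(Du)&\mbox{in }\Omega_T,\\
  u=g&\mbox{on }\partial\Omega\times(0,T),\\
  u(0)=u_o&\mbox{in }\Omega,
 \end{cases}
\end{equation}
where $u$ may be vector valued and $A$ is a coercive maximal monotone operator with bounded range. We assume no potential, no strict monotonicity and no regularity in time. The theorem gives almost sure homogenization for $k\le2$ in every stationary ergodic medium, and for all $k$ if the medium is periodic in time.

Both the generality of \eqref{CD} and the restriction on $k$ are forced by \eqref{TVF}. For $k=2$ and $n\ge2$, every nonconstant smooth periodic travelling wave $w$ produces an effective operator that is not a subdifferential, see Theorem~\ref{thm:nopotential}. For $k>2$, Theorem~\ref{thm:failure} provides a smooth stationary ergodic weight for which the solutions almost surely do not converge. Thus, in contrast to the superlinear theory, \eqref{TVF} homogenizes in all of these media if and only if $k\le2$.

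The main obstacle is that weak compactness is lost in $L^1$, while the Helmholtz projection is unbounded on $L^1$ and on $L^\infty$. We therefore construct approximate correctors by the Hahn-Banach theorem, see Theorem~\ref{thm:duality}. Duality has been used to produce bounded fluxes for deterministic problems with a potential in \cite{BS,KS,GM}. In place of the potential we use a variant of the function of Fitzpatrick \cite{Fi}. Such functions were combined with Fenchel duality by Simons and Z\u alinescu \cite{SZ}, and they were applied to homogenization with superlinear growth in \cite{GMZ,AM}. The limit is identified with the oscillating test functions of Murat and Tartar \cite{MT} and an energy argument in the manner of Brezis and Ekeland \cite{BE}.

\section{Preliminaries}

\subsection{Functions of bounded variation and boundary values}

Let $n,N\ge1$ and $\M=\R^{N\times n}$, with the Euclidean scalar product. Solutions take values in $\R^N$, gradients and fluxes take values in $\M$, and we omit the targets from the notation. The data of \eqref{CD} are
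\[
 g\in W^{1,1}(\Omega)\cap L^2(\Omega),\qquad u_o\in L^2(\Omega),
\]
and we put $\En(v)=\frac12\int_\Omega|v-g|^2\dx$. For $u\in\BV(\Omega)$ we extend the derivative $Du$ to a measure on $\overline\Omega$ by giving it the density $(g-u)\otimes\nu$ with respect to $\mathcal H^{n-1}$ on $\partial\Omega$. Here $\nu$ is the outer normal and boundary values are traces. By the Gauss-Green formula,
\begin{equation}\label{green}
 \int_{\overline\Omega}Y\cdot\mathrm dDu=\int_\Omega\big(Y\cdot\nabla g-(u-g)\cdot\Div Y\big)\dx
 \qquad\mbox{for }Y\in C^1(\overline\Omega).
\end{equation}
We write $\nabla u$ for the Lebesgue density of $Du$ and $D^su$ for the singular part, which includes the part on $\partial\Omega$.

The space $\LBV$ consists of all $u\in L^1(\Omega_T)$ with $\int_0^T|Du(t)|(\overline\Omega)\dd t<\infty$. For such $u$ we regard $Du=Du(t)\otimes\mathrm dt$ as a measure on $Q_T$, where $Q_t=\overline\Omega\times(0,t)$. Integrable functions on $\Omega_T$ are identified with measures on $Q_T$. Weak$*$ convergence of measures refers to test functions with compact support in $\R^n\times(0,T)$.

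Let $d=\dist(\cdot,\R^n\setminus\Omega)$. For small $\sigma>0$ we use the cut-off functions
\[
 \theta_\sigma=\min\{1,(d-\sigma^2)_+/\sigma\}.
\]

\begin{lemma}\label{lem:cutoff}
Let $h\in C^0(\R^n\times\M)$ be positively $1$-homogeneous and uniformly Lipschitz in the second variable. For $v\in\BV(\Omega)$ we have $\int_\Omega|v||\nabla\theta_\sigma|\dx\le c\|v\|_{\BV(\Omega)}$ and
\[
 \lim_{\sigma\downarrow0}\int_\Omega h(x,v\otimes\nabla\theta_\sigma)\dx=\int_{\partial\Omega}h(x,-v\otimes\nu)\dH .
\]
\end{lemma}

\begin{proof}
Integration along vertical segments in the graph charts of $\partial\Omega$ gives
\[
 \frac1\sigma\int_{\{0<d<2\sigma\}}|v|\dx\le c\int_{\partial\Omega}|v|\dH+c\,|Dv|(\{0<d<c\sigma\}).
\]
This proves the bound. It also reduces the second claim to $v\in C^\infty_0(\R^n)$, since the traces of such functions are dense in $L^1(\partial\Omega)$. The one-sided Minkowski content of a Lipschitz boundary equals its area, that is, $|\{0<d<\sigma\}|/\sigma\to\mathcal H^{n-1}(\partial\Omega)$, see \cite{ACV}. Hence $\theta_\sigma\to\chi_\Omega$ strictly in $\BV(\R^n)$, and the Reshetnyak continuity theorem \cite[Thm.~2.39]{AFP} applies.
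\end{proof}

\subsection{Monotone operators with bounded range}\label{sec:monotone}

Fix $0<\alpha\le\beta$ and $\gamma\ge0$. Let $\mathfrak A$ be the class of maximal monotone sets $A\subset\M\times\M$ with
\begin{equation}\label{growth}
 |\zeta|\le\beta\quad\mbox{and}\quad\zeta\cdot\eta\ge\alpha|\eta|-\gamma\qquad\mbox{for all }(\eta,\zeta)\in A .
\end{equation}
We also write $\zeta\in A(\eta)$ for $(\eta,\zeta)\in A$. By Minty's theorem \cite{Br}, for $\kappa>0$ and $a\in\M$ the problem
\begin{equation}\label{minty}
 \eta+\kappa\zeta=a,\qquad(\eta,\zeta)\in A,
\end{equation}
has exactly one solution, and both of its components are monotone Lipschitz functions of $a$. For $\kappa=1$ we denote the solution by $(\eta_a,\zeta_a)$. As $a$ runs through the set $\M_0$ of rational matrices, these points form a dense subset of $A$. Letting $\kappa\downarrow0$ in \eqref{minty} shows that $A(\xi)\ne\emptyset$ for all $\xi\in\M$.

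For $\delta\ge0$ we define the convex functions
\[
 h(e)=\sup_{(\eta,\zeta)\in A}\zeta\cdot e,\qquad
 f_\delta(\xi,z)=\sup_{(\eta,\zeta)\in A}\big(\zeta\cdot\xi+(z-\zeta)\cdot\eta-\delta|\eta|\big).
\]
Then $\alpha|e|\le h(e)\le\beta|e|$, the function $f_\delta$ is nonincreasing in $\delta$, and $f_0$ is the Fitzpatrick function of $A$.

\begin{lemma}\label{lem:fitz}
Let $A\in\mathfrak A$, $\delta\ge0$ and $\xi,z\in\M$.
\begin{enumerate}
\item[\rm(i)] We have $f_\delta(\xi,z)\ge z\cdot\xi-\delta|\xi|$. Moreover, $f_0(\xi,z)=z\cdot\xi$ if and only if $z\in A(\xi)$.
\item[\rm(ii)] If $|z|\le\alpha$, then $f_\delta(\xi,z)\le\beta|\xi|+\gamma$.
\item[\rm(iii)] If $0<\sigma<1$, then $f_\delta(\xi,z)\ge(1-\sigma)(\alpha|\xi|-\gamma/\sigma)+\sigma z\cdot\xi-\delta|\xi|$.
\item[\rm(iv)] If $f_\delta(\xi,z)<\infty$, then $z\cdot e\le h(e)+\delta|e|$ for all $e\in\M$.
\end{enumerate}
\end{lemma}

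\begin{proof}
The choice $\eta=\xi$ gives the inequality in (i). The difference $f_0(\xi,z)-z\cdot\xi$ is the supremum of $-(z-\zeta)\cdot(\xi-\eta)$ over $A$, so the second claim restates maximal monotonicity. Part (ii) follows from \eqref{growth}. For (iii) take $\eta=\sigma\xi$ and use \eqref{growth}. For (iv) take $\eta=\sigma e$, divide by $\sigma$ and let $\sigma\to\infty$.
\end{proof}

A family of operators in $\mathfrak A$ is called measurable if $\zeta_a$ is measurable for each $a\in\M$. Then $h$ and $f_\delta$ are measurable as countable suprema. So is the solution of \eqref{minty}, because it is approximated by the first point $(\eta_{a'},\zeta_{a'})$, in an enumeration of $\M_0$, that satisfies \eqref{minty} up to a given error.

A \emph{coefficient field} is a Borel measurable family $A(x,t)\in\mathfrak A$, $(x,t)\in\R^{n+1}$, such that
\begin{equation}\label{cont}
 (\zeta-\zeta')\cdot(\eta-\eta')\ge-\vartheta(|x-x'|)\big(1+|\eta|+|\eta'|\big)
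\end{equation}
whenever $(\eta,\zeta)\in A(x,t)$ and $(\eta',\zeta')\in A(x',t)$. Here $\vartheta$ is nondecreasing and $\vartheta(r)\to0$ as $r\downarrow0$. For single valued $A$, condition \eqref{cont} holds if $|A(x,t)(\xi)-A(x',t)(\xi)|\le\vartheta(|x-x'|)$ for all $\xi$. For the operator $A=w\,\partial|\cdot|$ of \eqref{TVF} it holds if $|w(x,t)-w(x',t)|\le\vartheta(|x-x'|)$. Two consequences of \eqref{cont} are
\begin{align}
 |\zeta_a(x,t)-\zeta_a(x',t)|^2&\le\vartheta(|x-x'|)(1+2|a|+2\beta),\label{cont-zeta}\\
 |h(x,t,e)-h(x',t,e)|&\le\vartheta(|x-x'|)|e|.\label{cont-h}
\end{align}
The first follows from $\eta_a=a-\zeta_a$, and the second from the choice $\eta=\sigma e$ with $\sigma\to\infty$.

\subsection{Random media}\label{sec:random}

Let $(\Sigma,\mathcal F,\mathbb P)$ be a probability space with a jointly measurable, measure preserving and ergodic action $\tau_{y,s}$ of $\R^n\times\R$. The \emph{realizations} of a random variable $X$ are the functions $(y,s)\mapsto X(\tau_{y,s}\omega)$. We write
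\[
 U_{y,s}X=X\circ\tau_{y,s},\qquad X_\eps(x,t)=X(\tau_{x/\eps,\,t/\eps^k}\,\omega).
\]
The group $U$ is strongly continuous on $L^1(\Sigma)$. For $X\in L^1(\Sigma)$ we have, almost surely,
\begin{equation}\label{ergodic}
 X_\eps\rightharpoonup\E X\quad\mbox{weakly in }L^1_{\rm loc}(\R^{n+1})\mbox{ as }\eps\downarrow0 .
\end{equation}
This follows from Tempelman's ergodic theorem for increasing families of boxes \cite[Sect.~6.2]{Kr}, applied to $X$ and to $(|X|-j)_+$, $j\in\mathbb N$. In particular, $X_\eps$ is locally equi-integrable along every sequence $\eps\downarrow0$.

A \emph{random medium} is a measurable map $A\colon\Sigma\to\mathfrak A$ whose realizations are coefficient fields with a common modulus $\vartheta$. It is \emph{periodic in time} if $\tau_{0,1}$ is the identity.

Weak derivatives and convolutions of random variables are defined through their realizations. Thus $\rho*X=\int\rho(y)U_{-y,0}X\dd y$ for $\rho\in C_0^\infty(\R^n)$, and $\E[(\rho*X)X']=\E[X(\rho*X')]$ if $\rho$ is even. Throughout, $\rho_r$ is an even standard mollifier in the space variables with support in $B_r$. Let $\mathcal C$ be the class of bounded random variables whose spatial derivatives of all orders are bounded, and let
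\[
 \mathcal D=\{W\in\mathcal C\colon\partial_sW\in\mathcal C\}.
\]
For elements of $\mathcal C$ we always use realizations that are smooth in $y$ for a.e.\ $s$.

\section{The notion of weak solution}

In this section $A(x,t)$ is a fixed coefficient field. To $u\in\LBV$ and $z\in L^\infty(\Omega_T)$ we associate the dissipation measure
\[
 \lambda_{u,z}=z\cdot\nabla u+h\Big(x,t,\frac{\mathrm dD^su}{\mathrm d|D^su|}\Big)|D^su|\qquad\mbox{on }Q_T .
\]
The last term is abbreviated by $h(D^su)$. As in \cite{El}, an energy identity replaces the pairing of $z$ with $Du$, so that no time derivative is needed.

\begin{definition}[Weak solution]\label{def:weak}
A function $u\in\LBV\cap C^0([0,T];L^2(\Omega))$ with $u(0)=u_o$ is a weak solution of \eqref{CD} with flux $z\in L^\infty(\Omega_T)$ if $\partial_tu=\Div z$ in the sense of distributions, $z\in A(x,t)(\nabla u)$ a.e.\ in $\Omega_T$, and
\begin{equation}\label{energy}
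 \En(u(t))+\lambda_{u,z}(Q_t)=\En(u_o)+\iint_{\Omega_t}z\cdot\nabla g\dxt\qquad\mbox{for all }t\in[0,T].
\end{equation}
\end{definition}

\begin{remark}
Every weak solution satisfies $\lambda_{u,z}\ge\alpha|Du|-\gamma$. For $A=w\,\partial|\cdot|$ we have $|z|\le w$ and $\lambda_{u,z}=w|Du|$. If $N=1$, $w\equiv1$ and $\partial_tu\in L^2(\Omega_T)$, we may differentiate \eqref{energy}. By \cite[Lemmas 3.4 and 3.6]{KS}, $u$ is then a weak solution in the usual sense of the Anzellotti pairing.
\end{remark}

One inequality in \eqref{energy} only requires a bound on the flux.

\begin{lemma}\label{lem:chain}
Let $u\in\LBV$ be weakly continuous from $[0,T]$ to $L^2(\Omega)$. Assume that $\partial_tu=\Div z$ and that a.e.\ in $\Omega_T$ we have $z\cdot e\le h(x,t,e)$ for all $e\in\M$. Then
\[
 \En(u(t))+\lambda_{u,z}(Q_t)\ge\En(u(0))+\iint_{\Omega_t}z\cdot\nabla g\dxt\qquad\mbox{for all }t\in[0,T].
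\]
\end{lemma}

\begin{proof}
Let $v=u-g$ and $r<\sigma^2$, and denote convolution with $\rho_r$ by a subscript. On the support of $\theta_\sigma$ we have $\partial_tv_r=\Div z_r$, whence
\[
 \tfrac12\int_\Omega\theta_\sigma\big(|v_r(0)|^2-|v_r(t)|^2\big)\dx
 =\iint_{\Omega_t}z_r\cdot\big(\theta_\sigma(\nabla u-\nabla g)_r+\theta_\sigma(D^su)_r+v_r\otimes\nabla\theta_\sigma\big)\dxt .
\]
By \eqref{cont-h}, on a.e.\ time slice $z_r(x)\cdot e\le h(x',e)+\vartheta(2r)|e|$ whenever $|x-x'|\le r$. Since $h\ge0$, the term with $D^su$ is at most $h(D^su)(\Omega_t)+\vartheta(2r)|Du|(\Omega_t)$. We let $r\downarrow0$ and obtain
\begin{align*}
 \tfrac12\int_\Omega\theta_\sigma\big(|v(0)|^2-|v(t)|^2\big)\dx
 &\le\iint_{\Omega_t}\theta_\sigma z\cdot(\nabla u-\nabla g)\dxt+h(D^su)(\Omega_t)\\
 &\quad+\iint_{\Omega_t}h(x,t,v\otimes\nabla\theta_\sigma)\dxt .
\end{align*}
By Lemma~\ref{lem:cutoff} and dominated convergence in time, the last integral tends to $h(D^su)(\partial\Omega\times(0,t))$ as $\sigma\downarrow0$.
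\end{proof}

The next lemma serves both for existence and for homogenization.

\begin{lemma}\label{lem:closure}
Let $u_j\in\LBV\cap C^0([0,T];L^2(\Omega))$ satisfy $u_j(0)=u_o$ and $\partial_tu_j=\Div(z_j+e_j)$, where $|z_j|\le\beta$ and $e_j\to0$ in $L^2(\Omega_T)$. Let $\lambda_j$ be finite measures on $Q_T$ with $\lambda_j\ge\alpha|Du_j|-c$ and
\begin{equation}\label{energy-j}
 \En(u_j(t))+\lambda_j(Q_t)\le\En(u_o)+\iint_{\Omega_t}z_j\cdot\nabla g\dxt\qquad\mbox{for all }t\in[0,T].
\end{equation}
\begin{enumerate}
\item[\rm(i)] The quantities $\sup_t\|u_j(t)\|_{L^2(\Omega)}$ and $|Du_j|(Q_T)$ are bounded. Along a subsequence, $u_j\to u$ in $L^1(\Omega_T)$, $z_j\wsto z$, $\lambda_j\wsto\lambda$, and $u_j(t_j)\rightharpoonup u(t)$ in $L^2(\Omega)$ whenever $t_j\to t$. Moreover, $u\in\LBV$ and $\partial_tu=\Div z$.
\item[\rm(ii)] Assume that these limits satisfy
\begin{equation}\label{minty-measure}
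 \lambda\ge\zeta_a\cdot Du+(z-\zeta_a)\cdot\eta_a\quad\mbox{on }Q_T\qquad\mbox{for all }a\in\M_0 .
\end{equation}
Then $u$ is a weak solution of \eqref{CD} with flux $z$, and the subsequence converges to $u$ in $C^0([0,T];L^2(\Omega))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in (i), and a bound for the total variation of $\lambda_j$, follow from \eqref{energy-j}. By the equation, $t\mapsto\int_\Omega u_j(t)\cdot\psi\dx$ is equicontinuous for each $\psi\in C_0^\infty(\Omega)$. This gives the weak convergence on time slices, with a weakly continuous limit. Hence the spatial mollifications of $u_j$ converge locally uniformly. They differ from $u_j$ by at most $cr$ in $L^1$ on interior subdomains, and with the $L^2$-bound we get $u_j\to u$ in $L^1(\Omega_T)$. The rest of (i) follows from weak$*$ compactness and lower semicontinuity of the total variation.

For (ii) we split \eqref{minty-measure} into absolutely continuous and singular parts and take the supremum over $a\in\M_0$ in each. This yields
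\[
 \lambda\ge\lambda_{u,z}+G,\qquad G=f_0(x,t,\nabla u,z)-z\cdot\nabla u\ge0 .
\]
Thus $G$ is finite a.e., and by Lemma~\ref{lem:fitz}\,(iv) we may apply Lemma~\ref{lem:chain}. Let $t_j\to t$. Since $\lambda_j+c\ge0$, we have $\liminf\lambda_j(Q_{t_j})\ge\lambda(Q_t)$. Therefore
\begin{align*}
 \En(u(t))&\le\liminf_{j\to\infty}\En(u_j(t_j))\le\limsup_{j\to\infty}\En(u_j(t_j))\\
 &\le\En(u_o)+\iint_{\Omega_t}z\cdot\nabla g\dxt-\lambda(Q_t)
 \le\En(u(t))-\iint_{\Omega_t}G\dxt .
\end{align*}
All inequalities used here must be identities. Hence \eqref{energy} holds, and $G=0$, which means $z\in A(x,t)(\nabla u)$. Moreover, $u_j(t_j)\to u(t)$ strongly in $L^2(\Omega)$ whenever $t_j\to t$. This implies that $u$ is continuous and that the convergence is uniform.
\end{proof}

\begin{theorem}\label{thm:wellposed}
For every coefficient field, problem \eqref{CD} has exactly one weak solution.
\end{theorem}

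\begin{proof}
Let $u_1,u_2$ be weak solutions with fluxes $z_1,z_2$, and let $u,z$ be the arithmetic means. Monotonicity of $A$ and convexity of $h$ give $\lambda_{u,z}\le\frac12(\lambda_{u_1,z_1}+\lambda_{u_2,z_2})$. Lemma~\ref{lem:chain} and \eqref{energy} then imply
\[
 \En(u(t))\ge\tfrac12\En(u_1(t))+\tfrac12\En(u_2(t)),
\]
and $u_1=u_2$ by strict convexity of $\En$.

For existence let $0<\kappa\le1$, and let $A^\kappa(x,t,a)$ be the component $\zeta$ of the solution of \eqref{minty}. The Carath\'eodory field $\xi\mapsto A^\kappa(x,t,\nabla g+\xi)+\kappa\xi$ is strongly monotone, Lipschitz, and bounded at $\xi=0$. By \cite[Thm.~30.A]{Ze} there is $v\in L^2(0,T;W^{1,2}_0(\Omega))\cap C^0([0,T];L^2(\Omega))$ with
\[
 \partial_tv=\Div(z_\kappa+\kappa\nabla v),\qquad z_\kappa=A^\kappa(x,t,\nabla g+\nabla v),\qquad v(0)=u_o-g .
\]
Put $u_\kappa=g+v$ and $\lambda_\kappa=z_\kappa\cdot\nabla u_\kappa$. Since $(\nabla u_\kappa-\kappa z_\kappa,z_\kappa)\in A(x,t)$, we have $\lambda_\kappa\ge\alpha|\nabla u_\kappa|-\gamma-\alpha\beta$ and
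\begin{equation}\label{minty-kappa}
 \lambda_\kappa\ge\zeta_a\cdot\nabla u_\kappa+(z_\kappa-\zeta_a)\cdot\eta_a-2\beta^2\kappa .
\end{equation}
Testing with $v$ gives \eqref{energy-j} and a bound for $\kappa\|\nabla v\|^2_{L^2(\Omega_T)}$. Hence $\kappa\nabla v\to0$ in $L^2(\Omega_T)$, and Lemma~\ref{lem:closure}\,(i) applies along a sequence $\kappa\downarrow0$. By \eqref{green} we have $(\rho_r*\zeta_a)\cdot\nabla u_\kappa\wsto(\rho_r*\zeta_a)\cdot Du$, and by \eqref{cont-zeta} we have $\rho_r*\zeta_a\to\zeta_a$ uniformly as $r\downarrow0$. So \eqref{minty-kappa} passes to the limit \eqref{minty-measure}, and Lemma~\ref{lem:closure}\,(ii) provides a weak solution.
\end{proof}

\section{Correctors and the effective operator}

From now on $A$ is a random medium, so that $h$ and $f_\delta$ depend on $\omega$. The exponent $k$ enters the cell problem only through the following linear space.

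\begin{definition}[Admissible pair]\label{def:pair}
The space $\PP$ consists of the pairs $(F,Z)$ of $\M$-valued random variables with $F\in L^1(\Sigma)$ and $Z\in\mathcal C$ that satisfy the following condition.
\begin{enumerate}
\item[\rm(a)] If $k<2$, then $F=\E F+\nabla\Div W$ for some $W\in\mathcal D$, and $\Div Z=0$.
\item[\rm(b)] If $k=2$, then for almost every realization there is $v\in W^{1,1}_{\rm loc}(\R^{n+1})$ with $\nabla v=F$ and $\partial_sv=\Div Z$.
\item[\rm(c)] If $k>2$, then $F=\E F+\nabla\chi$ and $\Div Z=\partial_s\psi$ for some $\chi,\psi\in\mathcal D$ with $\partial_s\chi=0$.
\end{enumerate}
\end{definition}

Admissible pairs generate oscillating test functions. These will be paired with measures, so the error in the flux has to be small in $L^\infty$.

\begin{lemma}\label{lem:test}
Let $(F,Z)\in\PP$. Almost surely, for all $\Omega$ and $T$ there are $v_\eps\in W^{1,1}(\Omega_T)\cap L^\infty(\Omega_T)$ and bounded fields $Y_\eps$ on $\R^{n+1}$ with bounded spatial derivatives of all orders, such that $\partial_tv_\eps=\Div Y_\eps$ in $\Omega_T$ and
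\[
 \|v_\eps\|_{L^2(\Omega_T)}+\|\nabla v_\eps-(F_\eps-\E F)\|_{L^1(\Omega_T)}+\|Y_\eps-Z_\eps\|_{L^\infty(\R^{n+1})}\to0\quad\mbox{as }\eps\downarrow0 .
\]
\end{lemma}

\begin{proof}
For $k<2$ take $v_\eps=\eps(\Div W)_\eps$ and $Y_\eps=Z_\eps+\eps^{2-k}(\partial_sW)_\eps$. For $k>2$ take $v_\eps=\eps\chi_\eps+\eps^{k-1}\psi_\eps$ and $Y_\eps=Z_\eps$.

Let $k=2$ and $Y_\eps=Z_\eps$, and fix $\omega$ such that (b) holds and \eqref{ergodic} holds for $F$ and $Z$. Choose a ball $B\supset\overline\Omega$ and a nonnegative $\theta\in C_0^\infty(B)$ with $\theta=1$ on $\Omega$. On $B_T=B\times(0,T)$ we define
\[
 V_\eps(x,t)=\eps v(x/\eps,t/\eps^2)-(\E F)x-c_\eps,
\]
where $c_\eps$ is chosen so that $\iint\theta V_\eps\dxt=0$. Then $\nabla V_\eps=F_\eps-\E F$ and $\partial_tV_\eps=\Div Z_\eps$. The functions $t\mapsto\int\theta V_\eps\dx$ are uniformly Lipschitz, so the Poincar\'e inequality bounds $V_\eps$ in $L^1(0,T;W^{1,1}(B))$. By the Aubin-Lions-Simon lemma \cite[Cor.~4]{Si}, every sequence $\eps\downarrow0$ has a subsequence along which $V_\eps$ converges in $L^1(B_T)$. The limit is constant by \eqref{ergodic}, and hence zero. Thus $V_\eps\to0$ in $L^1(B_T)$.

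To obtain convergence in $L^2$, we write $V_\eps=\overline V_\eps+\widetilde V_\eps$, where $\overline V_\eps(x)$ is the mean of $V_\eps(x,\cdot)$ over $(0,T)$. Both parts tend to zero in $L^1$ and have equi-integrable gradients. Integrating the equation in time gives $\widetilde V_\eps=\Div\Gamma_\eps$ with
\[
 \Gamma_\eps(x,t)=\frac1T\int_0^T\!\!\int_{t'}^tZ_\eps(x,s)\dd s\dd t',\qquad|\Gamma_\eps|\le T\|Z\|_{L^\infty}.
\]
In particular, $\widetilde V_\eps$ is bounded for each $\eps$. The map $R(v)=(1-1/|v|)_+v$ is $1$-Lipschitz and vanishes for $|v|\le1$. It satisfies $|v-R(v)|\le\min\{1,|v|\}$ and $|R(v)|^2\le v\cdot R(v)$. Therefore
\begin{align*}
 \iint_{B_T}\theta|R(\widetilde V_\eps)|^2\dxt
 &\le-\iint_{B_T}\Gamma_\eps\cdot\nabla\big(\theta R(\widetilde V_\eps)\big)\dxt\\
 &\le c\iint_{\{|\widetilde V_\eps|>1\}}\big(|\nabla\widetilde V_\eps|+|\widetilde V_\eps|\big)\dxt\to0,
\end{align*}
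and $\widetilde V_\eps\to0$ in $L^2(\Omega_T)$. Finally, $\overline V_\eps-R(\overline V_\eps)\to0$ in $L^2$, and $\nabla R(\overline V_\eps)\to0$ in $L^1$ by equi-integrability. Since $R(\overline V_\eps)$ does not depend on time, $v_\eps=V_\eps-R(\overline V_\eps)$ has all the required properties.
\end{proof}

\begin{lemma}\label{lem:orth}
Every $(F,Z)\in\PP$ satisfies $\E[F\cdot Z]=\E F\cdot\E Z$.
\end{lemma}

\begin{proof}
For $\varphi\in C_0^\infty(\Omega_T)$, Lemma~\ref{lem:test} gives
\[
 \iint_{\Omega_T}\varphi\,Y_\eps\cdot\nabla v_\eps\dxt=\iint_{\Omega_T}\big(\tfrac12\partial_t\varphi\,|v_\eps|^2-Y_\eps\cdot(v_\eps\otimes\nabla\varphi)\big)\dxt\to0 .
\]
By \eqref{ergodic}, the left-hand side tends almost surely to $\E[Z\cdot(F-\E F)]\iint\varphi\dxt$.
\end{proof}

In view of Lemmas \ref{lem:fitz}\,(i) and \ref{lem:orth}, an admissible pair solves the cell problem $Z\in A(F)$ exactly when $\E f_0(F,Z)\le\E F\cdot\E Z$. We relax this condition.

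\begin{definition}[Effective operator]\label{def:effective}
A $\delta$-corrector is a pair $(F,Z)\in\PP$ with
\[
 \E f_\delta(F,Z)\le\E F\cdot\E Z+\delta .
\]
The effective operator is the set
\[
 \bar A=\bigcap_{\delta>0}\overline{\big\{(\E F,\E Z)\colon(F,Z)\mbox{ is a $\delta$-corrector}\big\}}\subset\M\times\M .
\]
\end{definition}

The sets in this intersection decrease as $\delta\downarrow0$.

\begin{lemma}\label{lem:effective}
The set $\bar A$ is closed and monotone, it satisfies \eqref{growth}, and every set $\bar A(\xi)$ is convex.
\end{lemma}

\begin{proof}
Closedness is clear. Let $(\xi,q)\in\bar A$, and choose $\frac1j$-correctors $(F_j,Z_j)$ whose means tend to $(\xi,q)$. Lemma~\ref{lem:fitz}\,(iv) gives $|Z_j|\le\beta+\frac1j$, so that $|q|\le\beta$. Taking expectations in Lemma~\ref{lem:fitz}\,(iii) and using Lemma~\ref{lem:orth}, we get
\[
 \alpha|\xi|\le\alpha\limsup_{j\to\infty}\E|F_j|\le q\cdot\xi+\gamma/\sigma\qquad\mbox{for }0<\sigma<1 .
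\]
This proves \eqref{growth} and shows that $\E|F_j|$ is bounded.

Let $(F_j',Z_j')$ be such a sequence for a second point $(\xi',q')\in\bar A$, and let $(\hat F_j,\hat Z_j)$ be the midpoint of the two pairs. Lemma~\ref{lem:fitz}\,(i), Lemma~\ref{lem:orth} and convexity imply
\[
 -\tfrac1j\E|\hat F_j|\le\E f_{1/j}(\hat F_j,\hat Z_j)-\E\hat F_j\cdot\E\hat Z_j\le\tfrac14(q-q')\cdot(\xi-\xi')+o(1).
\]
Hence $\bar A$ is monotone. If $\xi=\xi'$, the midpoints are $\delta_j$-correctors with $\delta_j\to0$, so that $\frac12(q+q')\in\bar A(\xi)$.
\end{proof}

\section{Convergence to the effective problem}

We now come to the homogenization theorem. It concerns problem \eqref{CD} with the rescaled coefficient fields $A_\eps(x,t)=A(\tau_{x/\eps,\,t/\eps^k}\,\omega)$.

\begin{theorem}\label{thm:main}
Let $A$ be a random medium. Assume that $0<k\le2$, or that $k>2$ and the medium is periodic in time. Then $\bar A\in\mathfrak A$, and almost surely the following holds for all $\Omega$, $T$, $g$ and $u_o$. The weak solutions $u_\eps$ of \eqref{CD} with coefficients $A_\eps$ satisfy
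\[
 u_\eps\to u\quad\mbox{in }C^0([0,T];L^2(\Omega))\mbox{ as }\eps\downarrow0,
\]
where $u$ is the weak solution of \eqref{CD} with the constant coefficient field $\bar A$. Every weak$*$ limit point of the fluxes of $u_\eps$ is a flux of $u$.
\end{theorem}

The proof takes three subsections. Subsection~\ref{sec:divcurl} contains a div-curl lemma that is valid up to the boundary. In Subsection~\ref{sec:duality} we show that $\delta$-correctors exist for every mean gradient, which implies that $\bar A$ is maximal. The two results are combined in Subsection~\ref{sec:limit}.

\subsection{An auxiliary div-curl lemma}\label{sec:divcurl}

\begin{lemma}\label{lem:divcurl}
Let $(F,Z)\in\PP$, $\xi=\E F$ and $q=\E Z$. Almost surely the following holds. Suppose that, along a sequence $\eps\downarrow0$, we have $\partial_tu_\eps=\Div z_\eps$ in $\Omega_T$, $u_\eps\to u$ in $L^1(\Omega_T)$ and $z_\eps\wsto z$ in $L^\infty(\Omega_T)$, and that $\|u_\eps\|_{L^2(\Omega_T)}$ and $|Du_\eps|(Q_T)$ are bounded. Then
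\[
 z_\eps\cdot F_\eps+Z_\eps\cdot Du_\eps\wsto z\cdot\xi+q\cdot Du\qquad\mbox{on }Q_T .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(\R^n\times(0,T))$, and take $v_\eps,Y_\eps$ from Lemma~\ref{lem:test}. It suffices to show that
\begin{equation}\label{divcurl}
 \iint_{\Omega_T}\varphi\,z_\eps\cdot\nabla v_\eps\dxt+\int_{Q_T}\varphi\,Y_\eps\cdot\mathrm dDu_\eps\to\int_{Q_T}\varphi\,q\cdot\mathrm dDu .
\end{equation}
Since $Y_\eps\wsto q$ and $\Div Y_\eps=\partial_tv_\eps$, formula \eqref{green} gives
\begin{equation}\label{divcurl-1}
 \int_{Q_T}\varphi\,Y_\eps\cdot\mathrm dDu_\eps=\int_{Q_T}\varphi\,q\cdot\mathrm dDu-\iint_{\Omega_T}\varphi\,(u_\eps-g)\cdot\partial_tv_\eps\dxt+o(1).
\end{equation}
Next we test $\partial_t(u_\eps-g)=\Div z_\eps$ with $\theta_\sigma\varphi v_\eps$. This function is admissible, since it has compact support, an integrable gradient and a bounded time derivative. Letting $\sigma\downarrow0$ with the help of Lemma~\ref{lem:cutoff}, we find
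\begin{equation}\label{divcurl-2}
 \bigg|\iint_{\Omega_T}\big(z_\eps\cdot\nabla(\varphi v_\eps)-(u_\eps-g)\cdot\partial_t(\varphi v_\eps)\big)\dxt\bigg|\le c\int_0^T\!\!\int_{\partial\Omega}|v_\eps|\dH\mathrm dt .
\end{equation}
By the trace inequality for $(1-\theta_\sigma)v_\eps$, the right-hand side is at most
\[
 c\int_0^T\!\!\int_{\{0<d<2\sigma\}}\big(|\nabla v_\eps|+\sigma^{-1}|v_\eps|\big)\dxt
\]
for every small $\sigma$. As $\nabla v_\eps$ is equi-integrable and $v_\eps\to0$, the right-hand side of \eqref{divcurl-2} tends to zero. On the left, the terms with derivatives of $\varphi$ tend to zero because $v_\eps\to0$ in $L^2(\Omega_T)$. Together with \eqref{divcurl-1} this proves \eqref{divcurl}.
\end{proof}

\subsection{A duality result for the cell problem}\label{sec:duality}

We recall the theorem of Yosida and Hewitt \cite{YH}. The dual of $L^\infty(\Sigma)$ is the direct sum of $L^1(\Sigma)$ and the space of functionals that are concentrated on sets of arbitrarily small probability, and the projection $\Pi$ onto $L^1(\Sigma)$ has norm one. Translations and convolutions act on the dual by transposition, extending their action on $L^1(\Sigma)$. Both summands are invariant under $U_{y,s}$, so $\Pi$ commutes with $U_{y,s}$.

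\begin{theorem}\label{thm:duality}
Under the assumptions of Theorem~\ref{thm:main}, for all $\xi\in\M$ and $\delta>0$ there is a $\delta$-corrector $(F,Z)$ with $\E F=\xi$. Consequently $\bar A\in\mathfrak A$.
\end{theorem}

\begin{proof}
Let $\PP_0=\{(F,Z)\in\PP\colon\E F=0\}$. On $L^1(\Sigma)\times L^\infty(\Sigma)$ we consider the convex functional
\[
 J(F,Z)=\E f_\delta(\xi+F,Z)-\xi\cdot\E Z\in(-\infty,\infty].
\]
For the first assertion it is enough to show that $m=\inf_{\PP_0}J\le0$. By Lemma~\ref{lem:fitz}\,(ii), $J$ is bounded from above near the origin, and we may assume that $m$ is finite. We separate the interior of the epigraph of $J$ from $\PP_0\times\{m\}$ by the Hahn-Banach theorem. The bound near the origin excludes a vertical hyperplane. Hence there are $S\in L^\infty(\Sigma)$ and $\mu\in L^\infty(\Sigma)'$ with
\begin{align}
 J(F,Z)&\ge m+\E[S\cdot F]+\langle\mu,Z\rangle&&\mbox{for all }(F,Z)\in L^1(\Sigma)\times L^\infty(\Sigma),\label{sep}\\
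 0&=\E[S\cdot F]+\langle\mu,Z\rangle&&\mbox{for all }(F,Z)\in\PP_0.\label{ann}
\end{align}
Our aim is to insert a mollification of $S$ for $Z$ in \eqref{sep}.

\emph{Step 1. For $\rho=\rho_r$ and every $r>0$ we have}
\begin{equation}\label{key}
 \langle\mu,\rho*\rho*S\rangle=0 .
\end{equation}

Let $k<2$. We use \eqref{ann} for $(\nabla\Div W,0)$, where $W$ is a space-time mollification of an arbitrary bounded random variable. It follows that every space-time mollification $S'$ of $S$ satisfies $\nabla\Div S'=0$. A bounded field on $\R^n$ with constant divergence is divergence free. Hence $\Div S=0$ and $(0,\rho*\rho*S)\in\PP_0$, and \eqref{key} follows from \eqref{ann}.

Let $k>2$ and $\tau_{0,1}=\mathrm{id}$. The average $\bar S=\int_0^1U_{0,s}S\dd s$ is invariant under translations in time, and so is $\chi=\Div(\rho*\rho*\bar S)$. By \eqref{ann},
\[
 0=\E[S\cdot\nabla\chi]=\E[\bar S\cdot\nabla\chi]=-\E|\Div(\rho*\bar S)|^2 .
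\]
Thus $X=\Div(\rho*\rho*S)$ has mean zero over a period, and $\psi=\int_0^1s\,U_{0,s}X\dd s\in\mathcal D$ satisfies $\partial_s\psi=X$. Again $(0,\rho*\rho*S)\in\PP_0$, and \eqref{key} follows.

Let $k=2$. We claim that $G=\Pi(\rho*\mu)$ satisfies $(G,\rho*S)\in\PP$. Denote the columns of $\mu$ and $G$ by $\mu_i$ and $G_i$. For a bounded $\R^N$-valued $X$, the field
\[
 Z=(\partial_j\rho*X)\otimes e_i-(\partial_i\rho*X)\otimes e_j
\]
is divergence free, so that $(0,Z)\in\PP_0$. By \eqref{ann} we get $\partial_j\rho*\mu_i=\partial_i\rho*\mu_j$. The map $y\mapsto U_{y,0}(\rho*\mu)=\rho(\cdot+y)*\mu$ is differentiable in norm. Applying $\Pi$, we see that $\partial_jG_i=\Pi(\partial_j\rho*\mu_i)$, and hence
\begin{equation}\label{closed-1}
 \partial_jG_i=\partial_iG_j .
\end{equation}
Next, for a bounded $\M$-valued $X$ and $b\in\R$, let $W=\int_0^bU_{0,-s}(\rho*X)\dd s$. Then $\partial_sW=\rho*X-U_{0,-b}(\rho*X)$, and $(\nabla\Div W,\partial_sW)\in\PP_0$ with $v=\Div W$. The operator $\nabla\Div$ is symmetric and $X$ is arbitrary, so \eqref{ann} yields
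\[
 U_{0,b}(\rho*\mu)-\rho*\mu=\int_0^bU_{0,s}\nabla\Div(\rho*S)\dd s .
\]
The right-hand side is a bounded random variable and is not changed by $\Pi$. Consequently
\begin{equation}\label{closed-2}
 \partial_sG=\nabla\Div(\rho*S).
\end{equation}
By \eqref{closed-1} and \eqref{closed-2}, almost every realization of $\sum_iG_i\dd y_i+\Div(\rho*S)\dd s$ is a closed one-form on $\R^{n+1}$ with locally integrable coefficients. It has a primitive in $W^{1,1}_{\rm loc}(\R^{n+1})$, which proves the claim.

The space $\PP$ is invariant under convolution with $\rho$, so that $(\rho*G-\E G,\rho*\rho*S)\in\PP_0$. Now \eqref{ann} and Lemma~\ref{lem:orth} give
\[
 \langle\mu,\rho*\rho*S\rangle=-\E\big[S\cdot(\rho*G-\E G)\big]=-\E\big[(\rho*S)\cdot(G-\E G)\big]=0 .
\]

\emph{Step 2. There are random variables $(\eta,\zeta)\in A$ with}
\begin{equation}\label{selection}
 \eta\in L^1(\Sigma),\qquad|S-\zeta|\le\delta/2,\qquad(S-\zeta)\cdot\eta\ge0 .
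\end{equation}

Let $a$ be a random variable with finitely many values in $\M_0$. We insert $(\xi+F,Z)=(\eta_a,\zeta_a)$ in \eqref{sep}. Since $f_\delta(\eta_a,\zeta_a)\le\zeta_a\cdot\eta_a$ and $|\zeta_a|\le\beta$, we obtain $\E[(S-\zeta_a)\cdot\eta_a]\le c$ with $c$ independent of $a$. By monotone convergence, the nonnegative random variable
\[
 M=f_0(0,S)=\sup_{a\in\M_0}(S-\zeta_a)\cdot\eta_a
\]
is integrable. Let $j$ be the least integer larger than $M$, and put $\kappa=\delta^2/(4j)$. By \eqref{minty}, applied with $1/\kappa$ on each level set of $j$, there is a measurable solution $(\eta,\zeta)\in A$ of $\kappa\eta+\zeta=S$. It satisfies
\[
 \kappa|\eta|^2=(S-\zeta)\cdot\eta\le M<j .
\]
Hence $|\eta|\le2j/\delta\le2(M+1)/\delta$ and $|S-\zeta|=\kappa|\eta|\le\delta/2$. This proves \eqref{selection}.

\emph{Step 3. We have $m\le0$.}

Let $r$ be so small that $\vartheta(2r)\le\delta/2$. Let $|y|\le2r$ and $(\eta',\zeta')\in A(\omega)$, and evaluate $\eta,\zeta,S$ at $\tau_{y,0}\omega$. By \eqref{selection} and \eqref{cont},
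\begin{align*}
 \zeta'\cdot\eta+(S-\zeta')\cdot\eta'-\delta|\eta'|
 &\le\zeta\cdot\eta-(\zeta-\zeta')\cdot(\eta-\eta')-\tfrac\delta2|\eta'|\\
 &\le\zeta\cdot\eta+\vartheta(2r)(1+|\eta|).
\end{align*}
We average in $y$ with the kernel $K_r=\rho_r*\rho_r$, take the supremum over $(\eta',\zeta')$ and then take expectations. The result is
\[
 \E f_\delta(K_r*\eta,K_r*S)\le\E[\zeta\cdot\eta]+\vartheta(2r)(1+\E|\eta|).
\]
Now \eqref{sep} with $(\xi+F,Z)=(K_r*\eta,K_r*S)$, combined with \eqref{key}, gives
\[
 m\le\E[\zeta\cdot\eta]-\E[S\cdot(K_r*\eta)]+\vartheta(2r)(1+\E|\eta|).
\]
As $r\downarrow0$, the right-hand side tends to $-\E[(S-\zeta)\cdot\eta]\le0$. This proves the existence of $\delta$-correctors.

Their mean fluxes are bounded by $\beta+\delta$, so $\bar A(\xi)\ne\emptyset$ for every $\xi$. By Lemma~\ref{lem:effective}, it only remains to check maximality. Suppose that $\bar A\cup\{(\xi,q)\}$ is monotone and $q\notin\bar A(\xi)$. As $\bar A(\xi)$ is compact and convex, there is $e\in\M$ with $q\cdot e>q'\cdot e$ for all $q'\in\bar A(\xi)$. Choose $q_\sigma\in\bar A(\xi+\sigma e)$ for $\sigma>0$. Then $q_\sigma\cdot e\ge q\cdot e$, and every limit point of $q_\sigma$ as $\sigma\downarrow0$ lies in $\bar A(\xi)$. This is a contradiction.
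\end{proof}

\subsection{Limits of weak solutions solve the effective problem}\label{sec:limit}

We complete the proof of Theorem~\ref{thm:main}. By Theorem~\ref{thm:duality} we have $\bar A\in\mathfrak A$. Let $(\bar\eta_a,\bar\zeta_a)$, $a\in\M_0$, be the dense subset of $\bar A$ from Subsection~\ref{sec:monotone}. For each $a\in\M_0$ and $j\in\mathbb N$ we fix a $\frac1j$-corrector whose mean lies within $\frac1j$ of $(\bar\eta_a,\bar\zeta_a)$. These are countably many pairs $(F,Z)$. Hence there is a set of full probability on which, for all of them, Lemma~\ref{lem:divcurl} holds and \eqref{ergodic} holds for the integrable random variable $X=f_{1/j}(F,Z)$. We fix $\omega$ in this set.

Let $z_\eps$ be a flux of $u_\eps$ and $\lambda_\eps=\lambda_{u_\eps,z_\eps}$. By Lemma~\ref{lem:closure}\,(i), every sequence $\eps\downarrow0$ has a subsequence with limits $u$, $z$ and $\lambda$. Let $(F,Z)$ be one of the chosen correctors, with $\delta=1/j$ and mean $(\xi,q)$. Since $(\nabla u_\eps,z_\eps)\in A_\eps$, the definition of $f_\delta$ gives
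\[
 X_\eps\ge z_\eps\cdot F_\eps+(Z_\eps-z_\eps)\cdot\nabla u_\eps-\delta|\nabla u_\eps|\qquad\mbox{a.e.\ in }\Omega_T .
\]
Lemma~\ref{lem:fitz}\,(iv) gives $Z_\eps\cdot e\le h_\eps(e)+\delta|e|$ for all $e$, a.e.\ in $\R^{n+1}$. Both sides are continuous in $x$, so for a.e.\ $t$ this holds at every point of $\overline\Omega$. Therefore $Z_\eps\cdot D^su_\eps\le h_\eps(D^su_\eps)+\delta|D^su_\eps|$. Adding the two estimates, we obtain
\[
 \lambda_\eps+X_\eps+\delta|Du_\eps|\ge z_\eps\cdot F_\eps+Z_\eps\cdot Du_\eps\qquad\mbox{on }Q_T .
\]
We pass to the limit by Lemma~\ref{lem:divcurl}, using $\E X\le q\cdot\xi+\delta$. For every nonnegative $\varphi\in C_0^\infty(\R^n\times(0,T))$ we arrive at
\[
 \int_{Q_T}\varphi\dd\lambda\ge\int_{Q_T}\varphi\,q\cdot\mathrm dDu+\iint_{\Omega_T}\varphi\,(z-q)\cdot\xi\dxt-c\,\delta\|\varphi\|_{L^\infty},
\]
where $c$ does not depend on the corrector. Letting $j\to\infty$ gives \eqref{minty-measure} for $\bar A$. By Lemma~\ref{lem:closure}\,(ii), $u$ is a weak solution for $\bar A$ with flux $z$, and the subsequence converges in $C^0([0,T];L^2(\Omega))$. By Theorem~\ref{thm:wellposed} the limit $u$ does not depend on the subsequence. This proves Theorem~\ref{thm:main}.

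\begin{remark}
No other $A'\in\mathfrak A$ has the properties of $\bar A$ stated in Theorem~\ref{thm:main}. Indeed, for $g(x)=u_o(x)=\xi x$ the limit is $u(x,t)=\xi x$, and the limit flux shows that $\bar A(\xi)\cap A'(\xi)\ne\emptyset$ for every $\xi$. Comparing $(\xi,q)\in\bar A$ and $(\xi',q')\in A'$ with a common value at $\frac12(\xi+\xi')$ gives $(q-q')\cdot(\xi-\xi')\ge0$. Hence $A'=\bar A$ by maximality.
\end{remark}

\section{The three regimes for the total variation flow}

We return to \eqref{TVF}. Thus $N=1$ and $A=w\,\partial|\cdot|$, where $\alpha\le w\le\beta$ and the realizations of $w$ have a common modulus of continuity in $y$.

\subsection{Subcritical scaling gives a gradient flow}

\begin{theorem}\label{thm:norm}
Let $k<2$, or let $k>2$ and the medium be periodic in time. Then $\bar A$ is the subdifferential of the norm
\[
 \Phi(\xi)=\inf\big\{\E[w|F|]\colon(F,0)\in\PP,\ \E F=\xi\big\}.
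\]
In other words, the limit of \eqref{TVF} is an anisotropic total variation flow.
\end{theorem}

\begin{proof}
The function $\Phi$ is convex and absolutely homogeneous, and $\alpha|\xi|\le\Phi(\xi)\le\beta|\xi|$. Let $(F,Z)$ be a $\delta$-corrector. For $k\ne2$ the conditions on $F$ and $Z$ in Definition~\ref{def:pair} are independent of each other. The choice $\eta=0$ shows that $f_\delta(F,Z)\ge w|F|$, whence $\Phi(\E F)\le\E F\cdot\E Z+\delta$. Moreover, $|Z|\le w+\delta$, and Lemma~\ref{lem:orth} gives
\[
 \E Z\cdot\E F'=\E[Z\cdot F']\le(1+\delta/\alpha)\,\E[w|F'|]\qquad\mbox{whenever }(F',0)\in\PP .
\]
Hence every $(\xi,q)\in\bar A$ satisfies $\Phi(\xi)\le q\cdot\xi$ and $q\cdot\xi'\le\Phi(\xi')$ for all $\xi'$. Thus $\bar A\subset\partial\Phi$, and equality follows from maximality.
\end{proof}

\subsection{Parabolic scaling destroys the potential}

\begin{theorem}\label{thm:nopotential}
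Let $n\ge2$ and $k=2$, and let $w\in C^\infty(\R/\Z)$ be positive and nonconstant. For the travelling wave medium given by $\Sigma=\R/\Z$ and $\tau_{y,s}\omega=\omega+y_1-s$, the operator $\bar A$ is not the subdifferential of a convex function.
\end{theorem}

\begin{proof}
For $a\in\R$ and $b>0$ we look for periodic solutions of
\begin{equation}\label{ode}
 \sigma'+\frac{b\,\sigma}{\sqrt{w^2-\sigma^2}}=a .
\end{equation}
For $a=0$ we have the solution $\sigma=0$, and the linearization $y\mapsto y'+by/w$ is an isomorphism from $C^1(\R/\Z)$ to $C^0(\R/\Z)$. By the implicit function theorem, near every point $(0,b)$ there are smooth solutions with $|\sigma|<w$ that depend smoothly on $(a,b)$. Put
\[
 F=(a-\sigma',b,0,\dots,0),\qquad Z=\big(\sigma,\sqrt{w^2-\sigma^2},0,\dots,0\big).
\]
Then $(F,Z)\in\PP$ with $v=ay_1+by_2-\sigma(\omega+y_1-s)$, and $Z=wF/|F|$ by \eqref{ode}. So $(F,Z)$ is a $\delta$-corrector for every $\delta>0$, and
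\[
 (q_1,q_2,0,\dots,0)\in\bar A(a,b,0,\dots,0),\qquad q_1=\E\sigma,\quad q_2=\E\sqrt{w^2-\sigma^2}.
\]
Suppose that $\bar A$ is a subdifferential. A convex function with a continuous selection of subgradients is differentiable. Applying this to the restriction of the potential to the $(a,b)$-plane, we get $\partial_bq_1=\partial_aq_2$.

At $a=0$ we have $\partial_a\sigma=Y/b$, where $Y$ is the periodic solution of
\begin{equation}\label{ode-lin}
 Y'/b+Y/w=1 .
\end{equation}
Let $m(b)=\E Y$. Multiplying \eqref{ode-lin} by $Y$ gives $\E[Y^2/w]=m(b)$. Hence, at $a=0$,
\[
 \partial_aq_1=m(b)/b,\qquad\partial_a^2q_2=-m(b)/b^2 .
\]
The identity $\partial_b\partial_aq_1=\partial_a^2q_2$ now says that $m$ is constant on $(0,\infty)$.

Evaluating \eqref{ode-lin} at the extrema of $Y$ shows that $\min w\le Y\le\max w$. Multiplying \eqref{ode-lin} by $w$ gives $m(b)=\E w+\E[w'Y]/b$, which tends to $\E w$ as $b\to\infty$. On the other hand, $|Y'|\le cb$ and $\E[Y/w]=1$, so that $m(b)\to1/\E[1/w]$ as $b\downarrow0$. The two limits differ because $w$ is not constant.
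\end{proof}

\subsection{Supercritical scaling need not homogenize}

In the following example the weight is lowered on sparse, slowly moving layers. Along one sequence of scales the layers of one generation are almost at rest and restrict the flux. Along a second sequence all layers that meet $\Omega_T$ move so fast that they are averaged out.

\begin{theorem}\label{thm:failure}
For every $n\ge1$ there is a stationary ergodic weight $1\le w\le2$, whose realizations are smooth with uniformly bounded derivatives of each order, such that almost surely the following holds. Let $k>2$, let $\Omega$ and $T$ be arbitrary, let $g=0$, and let $u_o\in C_0^\infty(\Omega)$ satisfy
\begin{equation}\label{datum}
 \int_\Omega|\partial_1u_o|\dx>4\int_\Omega|\nabla'u_o|\dx,\qquad\nabla'=(\partial_2,\dots,\partial_n).
\end{equation}
Then the weak solutions $u_\eps$ of \eqref{TVF} do not converge in the sense of distributions as $\eps\downarrow0$.
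\end{theorem}

Condition \eqref{datum} can be met in every domain by a function that oscillates rapidly in $x_1$. For $n=1$ it holds for all $u_o\ne0$.

\begin{proof}
Choose numbers $L_j$ recursively such that their reciprocals are linearly independent over $\mathbb Q$ and
\[
 L_1\ge64,\qquad L_{j+1}\ge\exp(\exp H_j),\quad\mbox{where }H_j=L_je^{L_j}.
\]
Let $\Sigma=\prod_j\R/L_j\Z$ with the Haar measure and the action
\[
 (\tau_{y,s}\omega)_j=\omega_j+y_1-e^{-L_j}s .
\]
No nontrivial character of $\Sigma$ is invariant, so the action is ergodic. Fix $b\in C_0^\infty((-2,2))$ with $0\le b\le1$ and $b=1$ on $[-1,1]$. We define
\[
 b_j(\omega)=b\big(2^{-j}\dist(\omega_j,L_j\Z)\big),\qquad w_j=1+\prod_{i\le j}(1-b_i),\qquad w=\lim_{j\to\infty}w_j .
\]
The derivatives of $b_j$ of order $l\ge1$ are bounded by $c_l2^{-j}$. Hence the derivatives of each order of $w_j$ and of $w$ are bounded uniformly in $j$ and $\omega$. By the Borel-Cantelli lemma, almost surely
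\begin{equation}\label{BC}
 \dist(\omega_i,L_i\Z)\ge L_i/i^2\qquad\mbox{for all large }i .
\end{equation}
We fix such an $\omega$. By Lemma~\ref{lem:closure}\,(i), the solutions have a limit point $u'$ along $\eps=L_j^{-2}$ and a limit point $u''$ along $\eps=e^{-H_j}$. We show that $u'\ne u''$.

\emph{Step 1. The scales $\eps=L_j^{-2}$.} For large $j$ we have $e^{-L_j}T\eps^{-k}\le1$. Then $w_\eps(x,t)=1$, and hence $|z_\eps|\le1$, whenever $0\le t\le T$ and $x_1$ belongs to
\[
 I_j=\{x_1\in\R\colon\dist(\omega_j+x_1/\eps,L_j\Z)\le1\}.
\]
This set has period $1/L_j$ and density $2/L_j$. Define $\pi_j$ by $\pi_j(0)=0$ and $\pi_j'=\frac12L_j\chi_{I_j}$, so that $|\pi_j(x_1)-x_1|\le1/L_j$. The Lipschitz functions $\psi_j(x)=u_o(\pi_j(x_1),x_2,\dots,x_n)$ have compact support in $\Omega$ for large $j$. Moreover, $\psi_j\to u_o$ and $\nabla'\psi_j\to\nabla'u_o$ uniformly. The derivative $\partial_1\psi_j$ vanishes for $x_1\notin I_j$, and a change of variables gives $\int|\partial_1\psi_j|\dx=\int|\partial_1u_o|\dx$. Therefore
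\[
 \int_\Omega(u_o-u_\eps(t))\psi_j\dx=\iint_{\Omega_t}z_\eps\cdot\nabla\psi_j\dxt\le t\int_\Omega\big(|\partial_1u_o|+2|\nabla'\psi_j|\big)\dx,
\]
and in the limit
\begin{equation}\label{slow}
 \int_\Omega(u_o-u'(t))u_o\dx\le t\int_\Omega\big(|\partial_1u_o|+2|\nabla'u_o|\big)\dx .
\end{equation}

\emph{Step 2. The scales $\eps=e^{-H_j}$.} For $i>j$ and $(x,t)\in Q_T$ we have
\[
 |x_1/\eps-e^{-L_i}t/\eps^k|\le c\,\eps^{-k}\le c(\log L_i)^k .
\]
For large $i$ this is less than $L_i/i^2-2^{i+1}$. By \eqref{BC}, it follows that $w_\eps=(w_j)_\eps$ on $Q_T$ for large $j$. Put
\[
 \bar w_j=\frac1{H_j}\int_0^{H_j}U_{0,s}w_j\dd s,\qquad W_j=-\int_0^{H_j}\Big(1-\frac s{H_j}\Big)U_{0,s}w_j\dd s .
\]
For $i\le j$, the function $b_i$ has time period $H_i\le H_j$ and mean at most $2^{i+2}/L_i$ over a period. Since $w_j\ge2-\sum_{i\le j}b_i$, we obtain
\[
 2\ge\bar w_j\ge2-\sum_i2^{i+3}/L_i\ge\tfrac32 .
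\]
We also have $\partial_sW_j=w_j-\bar w_j$, so that $0\le\frac32+\partial_sW_j\le w_j$. Consequently $V=\eps^k(W_j)_\eps$ satisfies $0\le\frac32+\partial_tV\le w_\eps$ on $Q_T$. The function $V$ and its spatial derivatives up to order two are bounded by
\[
 cH_j\eps^{k-2}=cH_je^{-(k-2)H_j},
\]
which tends to zero because $k>2$.

Let $\varphi\in C_0^\infty(\Omega_t)$ with $|\varphi|\le1$. Integrating by parts and using the equation, we find
\[
 \int_{\Omega_t}\varphi\,\partial_tV\dd D_1u_\eps=\iint_{\Omega_t}\big(u_\eps\,\partial_1(V\partial_t\varphi)-z_\eps\cdot\nabla\partial_1(V\varphi)\big)\dxt\to0 .
\]
On the other hand, \eqref{energy} and the convexity of $\En$ give
\[
 \int_{\Omega_t}\varphi\big(\tfrac32+\partial_tV\big)\dd D_1u_\eps\le\int_{Q_t}w_\eps\dd|Du_\eps|=\En(u_o)-\En(u_\eps(t))\le\int_\Omega(u_o-u_\eps(t))u_o\dx .
\]
We pass to the limit and take the supremum over $\varphi$. This yields
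\begin{equation}\label{fast}
 \tfrac32\int_0^t|D_1u''(s)|(\Omega)\dd s\le\int_\Omega(u_o-u''(t))u_o\dx .
\end{equation}

Suppose that $u'=u''$. We combine \eqref{slow} and \eqref{fast}, divide by $t$ and let $t\downarrow0$. Since $u''(s)\rightharpoonup u_o$ as $s\downarrow0$, lower semicontinuity gives
\[
 \tfrac32\int_\Omega|\partial_1u_o|\dx\le\int_\Omega\big(|\partial_1u_o|+2|\nabla'u_o|\big)\dx .
\]
This contradicts \eqref{datum}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AML} Y.~Abddaimi, G.~Michaille and C.~Licht. Stochastic homogenization for an integral functional of a quasiconvex function with linear growth. \emph{Asymptot. Anal.} 15 (1997), 183--202.

\bibitem{AO} G.~Akagi and T.~Oka. Space-time homogenization for nonlinear diffusion. arXiv:2007.09977.

\bibitem{ACV} L.~Ambrosio, A.~Colesanti and E.~Villa. Outer Minkowski content for some classes of closed sets. \emph{Math. Ann.} 342 (2008), 727--748.

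\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{ACM} F.~Andreu, V.~Caselles and J.~M. Maz\'on. \emph{Parabolic quasilinear equations minimizing linear growth functionals}. Birkh\"auser, 2004.

\bibitem{ABM} S.~Armstrong, A.~Bordas and J.-C. Mourrat. Quantitative stochastic homogenization and regularity theory of parabolic equations. \emph{Anal. PDE} 11 (2018), 1945--2014.

\bibitem{AM} S.~Armstrong and J.-C. Mourrat. Lipschitz regularity for elliptic equations with random coefficients. \emph{Arch. Ration. Mech. Anal.} 219 (2016), 255--348.

\bibitem{BS} L.~Beck and T.~Schmidt. Convex duality and uniqueness for BV-minimizers. \emph{J. Funct. Anal.} 268 (2015), 3061--3107.

\bibitem{BLP} A.~Bensoussan, J.-L. Lions and G.~Papanicolaou. \emph{Asymptotic analysis for periodic structures}. North-Holland, 1978.

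\bibitem{Bo} G.~Bouchitt\'e. Convergence et relaxation de fonctionnelles du calcul des variations \`a croissance lin\'eaire. Application \`a l'homog\'en\'eisation en plasticit\'e. \emph{Ann. Fac. Sci. Toulouse Math.} (5) 8 (1986/87), 7--36.

\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{BE} H.~Brezis and I.~Ekeland. Un principe variationnel associ\'e \`a certaines \'equations paraboliques. \emph{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 971--974 and 1197--1198.

\bibitem{CDSZ} F.~Cagnetti, G.~Dal Maso, L.~Scardia and C.~I. Zeppieri. A global method for deterministic and stochastic homogenisation in $BV$. arXiv:2101.04174.

\bibitem{CDS} P.~Cardaliaguet, N.~Dirr and P.~E. Souganidis. Scaling limits and stochastic homogenization for some nonlinear parabolic equations. \emph{J. Differential Equations} 307 (2022), 389--443.

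\bibitem{EP} Y.~Efendiev and A.~Pankov. Homogenization of nonlinear random parabolic operators. \emph{Adv. Differential Equations} 10 (2005), 1235--1260.

\bibitem{El} T.~Elenius. Characterizations and properties of solutions to parabolic problems of linear growth. arXiv:2505.16747.

\bibitem{Fi} S.~Fitzpatrick. Representing monotone operators by convex functions. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.

\bibitem{GMZ} N.~Ghoussoub, A.~Moameni and R.~Zarate Saiz. Homogenization of maximal monotone vector fields via selfdual variational calculus. arXiv:1001.3434.

\bibitem{GM} W.~G\'orny and J.~M. Maz\'on. A duality-based approach to gradient flows of linear growth functionals. arXiv:2212.08725.

\bibitem{KS} J.~Kinnunen and C.~Scheven. On the definition of solution to the total variation flow. \emph{Calc. Var. Partial Differential Equations} 61 (2022), Paper No.~40.

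\bibitem{Kr} U.~Krengel. \emph{Ergodic theorems}. De Gruyter, 1985.

\bibitem{Lau} A.~Lau. Coarse-graining and quantitative stochastic homogenization of parabolic equations in high contrast. arXiv:2604.07528.

\bibitem{MT} F.~Murat and L.~Tartar. $H$-convergence. In \emph{Topics in the mathematical modelling of composite materials}, 21--43. Birkh\"auser, 1997.

\bibitem{RZ} M.~Ruf and C.~I. Zeppieri. Stochastic homogenization of degenerate integral functionals with linear growth. arXiv:2210.14829.

\bibitem{Si} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} (4) 146 (1987), 65--96.

\bibitem{SZ} S.~Simons and C.~Z\u alinescu. A new proof for Rockafellar's characterization of maximal monotone operators. \emph{Proc. Amer. Math. Soc.} 132 (2004), 2969--2972.

\bibitem{Sv} N.~Svanstedt. $G$-convergence of parabolic operators. \emph{Nonlinear Anal.} 36 (1999), 807--842.

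\bibitem{To} J.~M. T\"olle. Variational convergence of parabolic problems with linear and $(p,q)$-growth. arXiv:2612.35266.

\bibitem{YH} K.~Yosida and E.~Hewitt. Finitely additive measures. \emph{Trans. Amer. Math. Soc.} 72 (1952), 46--66.

\bibitem{Ze} E.~Zeidler. \emph{Nonlinear functional analysis and its applications II/B}. Springer, 1990.

\bibitem{ZKO} V.~V. Zhikov, S.~M. Kozlov and O.~A. Oleinik. Averaging of parabolic operators. \emph{Trudy Moskov. Mat. Obshch.} 45 (1982), 182--236.

\end{thebibliography}

\medskip\noindent
KEY WORDS AND PHRASES: Total variation flow, stochastic homogenization, maximal monotone operator, linear growth, convex duality.

\medskip\noindent
2020 MATHEMATICS SUBJECT CLASSIFICATION: 35B27, 35K67, 35R60, 47H05.

\end{document}
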